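\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\hR{{}^*\mathbb{R}}
\def\Power{\mathcal P}

\title[Regularity and Invariance]{Regularity and Invariance, One Outcome at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
Hyperreal and qualitative probabilities can rank every possible event above the impossible one, but they cannot always do so while
respecting the symmetries of the sample space. Pruss determined when they can, in a theorem stating that nine conditions are equivalent.
This paper proves the whole theorem in about a page, by asking of each individual outcome whether symmetry forces it to be null. The proof
needs no addition lemma for qualitative probabilities, no lexicographic combination of probabilities and no reduction to countable subgroups. It also
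identifies the outcomes that must be null when the nine conditions fail, and shows that five of the conditions are equivalent without any form
of the Axiom of Choice.
\end{abstract}

\maketitle

\section{Introduction}
Two things one might want from a probability are regularity, which says that whatever can happen is more likely than what cannot, and invariance,
which says that events related by a symmetry are equally likely. In infinite sample spaces the two can conflict, even if we allow
infinitesimal values or give up numbers in favor of comparisons (e.g., \cite{BW69, Parker12, Williamson07}). For instance, suppose that a lottery on the integers is invariant
under translations. Then the events
$$
    \{0,2,4,\dots\},\qquad \{1,3,5,\dots\},\qquad \{2,4,6,\dots\}
$$
are equally likely. The first and the last differ only in the ticket $0$, and so a win by that ticket is no more likely than the empty event.

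Pruss~\cite[Theorem~2]{Pruss21} showed that regularity and invariance can be reconciled just in case the symmetries act in a locally finite way. His theorem covers
hyperreal, total qualitative and partial qualitative probabilities, and relates them to equidecomposability and to the countable subsets of the space. The equivalence of
local finiteness with the equidecomposability condition is due to Scarparo~\cite{Scarparo18} when the symmetries map the sample space onto itself, and
Wei~\cite{Wei11} independently obtained a related result for metric spaces (see \cite[Section~2]{LW18}). Pruss's proof, the only one of the full theorem known to us, establishes a cycle of
five implications and then attaches the remaining four conditions by two further arguments.

The purpose of this paper is to give a simpler proof. The idea is that the three-event argument above is already the general case. If finitely many
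symmetries can carry an outcome to infinitely many places, then that argument can be run along a path starting at the outcome, and it shows that this very outcome is null. All the other
outcomes can be given positive probability at once, by counting. Each of the nine conditions can be read off from these two facts.

The basic tools are not new. Shifting along an infinite path is the method of \cite{Scarparo18, Wei11}, also used in \cite{Pruss21}, and the path is found by K\"onig's
argument~\cite{Konig27}. The counting construction is a pared-down form of Pruss's ultraproduct of uniform measures, and is of a kind standard in non-Archimedean
probability~\cite{BHW13, BW69}. Comparisons of the even with the odd numbers are familiar from the literature on infinite lotteries and set size~\cite{Parker13, WH13}, and
Parker~\cite{Parker12} has given examples in which regularity conflicts with invariance even for disjoint events. What is added here is the outcome-by-outcome formulation, together with the use of
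alternate points of the path. These make the rest of the earlier proof unnecessary.

Section~\ref{sec:main} states and proves the theorem. The only outside facts it uses are the construction of ultrapowers of $\R$ and the Ultrafilter Lemma, which says that a family of subsets of a nonempty set
extends to an ultrafilter if it has the finite intersection property. Section~\ref{sec:cons} draws two consequences of the proof, and Section~\ref{sec:remarks} compares it with the original.
We assume no form of the Axiom of Choice beyond the Ultrafilter Lemma.

\section{Invariant hyperreal and qualitative probabilities}\label{sec:main}
Throughout, a group $G$ with identity $e$ acts on a set $\Omega^*$, and the sample space $\Omega$ is a nonempty subset of $\Omega^*$. A symmetry may thus move an outcome out of $\Omega$.

Let $E\subseteq\Omega$. A \textit{partial qualitative probability} on the powerset $\Power E$ is a relation $\lessapprox$ such that for all $A,B,C\subseteq E$:
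\begin{enumerate}
\item[(Q1)] $\lessapprox$ is reflexive and transitive
\item[(Q2)] $\varnothing\lessapprox A$
\item[(Q3)] when $C$ is disjoint from $A\cup B$, we have $A\lessapprox B$ just in case $A\cup C\lessapprox B\cup C$.
\end{enumerate}
It is \textit{total} if any two subsets of $E$ are comparable. Write $A\approx B$ when $A\lessapprox B$ and $B\lessapprox A$ both hold, and $A<B$ when only the first does. The relation is
\textit{regular} if $\varnothing<A$ for all nonempty $A\subseteq E$, and \textit{strongly $G$-invariant} if $A\approx gA$ whenever $g\in G$ and $A,gA\subseteq E$.

A \textit{hyperreal probability} on $\Power E$ is a non-negative finitely additive function $P$, with values in a hyperreal field $\hR$, such that $P(E)=1$. It is \textit{regular} if it vanishes only on $\varnothing$, and
\textit{$G$-invariant} if $P(A)=P(gA)$ whenever $g\in G$ and $A,gA\subseteq E$. Comparing values, i.e., letting $A\lessapprox B$ mean $P(A)\le P(B)$, turns $P$ into a total qualitative probability,
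which is regular if $P$ is regular and strongly $G$-invariant if $P$ is $G$-invariant.

Sets $A,B\subseteq\Omega$ are \textit{$G$-equidecomposable} if $A$ can be partitioned into sets $A_1,\dots,A_k$, possibly empty, in such a way that $g_1A_1,\dots,g_kA_k$ partition $B$ for some $g_1,\dots,g_k\in G$.

For $H\subseteq G$ and $x\in\Omega$, let $G_{H,x}$ be the set of points that can be reached from $x$ by zero or more successive applications of members of $H$, with every point along the way lying in $\Omega$.
Call $x$ \textit{confined} if $G_{H,x}$ is finite for every finite $H\subseteq G$. The action is \textit{locally finite within $\Omega$} if every point of $\Omega$ is confined.

Here is the theorem, with the conditions numbered as in \cite{Pruss21}.

\begin{thm}[Pruss]\label{th:main}
For $G$ acting on $\Omega^*\supseteq\Omega$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ acts locally finitely within $\Omega$
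\item[(ii)] There are no $G$-equidecomposable sets $B\subsetneq A\subseteq\Omega$
\item[(iii)] Some $G$-invariant hyperreal probability on $\Power\Omega$ is regular
\item[(iv)] Some strongly $G$-invariant total qualitative probability on $\Power\Omega$ is regular
\item[(v)] Some strongly $G$-invariant partial qualitative probability on $\Power\Omega$ is regular
\item[(vi)] For each $x\in\Omega$, some strongly $G$-invariant total qualitative probability on $\Power\Omega$ has $\varnothing<\{x\}$
\item[(vii)] There are no countable $G$-equidecomposable sets $B\subsetneq A\subseteq\Omega$
\item[(viii)] For each nonempty countable $E\subseteq\Omega$, some $G$-invariant hyperreal probability on $\Power E$ is regular
\item[(ix)] For each nonempty countable $E\subseteq\Omega$, some strongly $G$-invariant partial qualitative probability on $\Power E$ is regular.
\end{itemize}
\end{thm}

\textbf{Remark:} The Ultrafilter Lemma will be used only once, in Lemma~\ref{lem:positive}.

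For example, let $\Z$ act on itself by translation. If $\Omega=\Z$, no point is confined. If $\Omega=\{1,2,4,8,\dots\}$, every point is, since steps of bounded size cannot cross the large gaps.
Points of both kinds can occur together: under the rotations of a disc, the center is the only confined point.

There is one lemma for each kind of point.

\begin{lem}\label{lem:null}
If $x\in\Omega$ is not confined, then $x$ lies in a countable set $E\subseteq\Omega$ such that:
\begin{itemize}
\item[(a)] $E$ is $G$-equidecomposable with $E-\{x\}$
\item[(b)] every strongly $G$-invariant partial qualitative probability on $\Power E$ has $\{x\}\approx\varnothing$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:null}]
Take $H=\{h_1,\dots,h_k\}$ with $G_{H,x}$ infinite. By a \textit{path} we mean a finite sequence of distinct points of $\Omega$, each after the first being the image of its predecessor under a member of $H$. Call a path
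\textit{good} if it is an initial segment of infinitely many paths. The one-term path $x$ is good, since a shortest route from $x$ to any point of $G_{H,x}$ is a path. A good path has at most $k$ one-step extensions, so one of them is good.

Starting from $x_0=x$, we may therefore let $x_{n+1}=h_jx_n$ for the least $j$ that makes $x_0,\dots,x_n,h_jx_n$ a good path. Let $E_j$ be the set of those $x_n$ at which the index $j$ is used. Then $E_1,\dots,E_k$
partition $E=\{x_0,x_1,\dots\}$, and the shift $s(x_n)=x_{n+1}$ is a bijection from $E$ onto $E-\{x\}$ that agrees with $h_j$ on $E_j$. This proves (a).

For (b), note that $A\approx sA$ whenever $A\subseteq E$ is disjoint from $sA$. For we can turn $A$ into $sA$ by replacing the pieces $A_j=A\cap E_j$ with their images $sA_j=h_jA_j$, one at a time.
As these $2k$ sets are pairwise disjoint, each replacement leads from a set $A_j\cup C$ to $h_jA_j\cup C$, with $C$ disjoint from $A_j\cup h_jA_j$, and $A_j\cup C\approx h_jA_j\cup C$ by invariance and (Q3). In particular,
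$$
    \{x_0,x_2,x_4,\dots\}\approx\{x_1,x_3,x_5,\dots\}\approx\{x_2,x_4,x_6,\dots\}.
$$
Using (Q3) to cancel $\{x_2,x_4,\dots\}$ from the two ends, we get $\{x\}\approx\varnothing$.
\end{proof}

\begin{lem}\label{lem:positive}
If $\Omega$ has a confined point, then there is a $G$-invariant hyperreal probability $P$ on $\Power\Omega$ such that $P(\{x\})>0$ for every confined $x$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
Let $I$ be the set of nonempty finite subsets of $\Omega$. For $g\in G$ and confined $x$, put
$$
    I_{g,x}=\{F\in I : x\in F \text{ and } gF\cap\Omega\subseteq F\}.
$$
Any finitely many of these sets, say $I_{g_1,x_1},\dots,I_{g_n,x_n}$, have the common member $G_{H,x_1}\cup\dots\cup G_{H,x_n}$, where $H=\{g_1,\dots,g_n\}$. So some ultrafilter $\mathcal U$ on $I$ contains all the $I_{g,x}$.
Let $P(A)$ be the element of the ultrapower $\hR=\R^I/\mathcal U$ represented by the function
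$$
    F\mapsto \frac{|A\cap F|}{|F|}.
$$
For each $F$ this ratio is a finitely additive probability, and so $P$ is a hyperreal probability. If $x$ is confined, the function representing $P(\{x\})$ is positive on $I_{e,x}$, so $P(\{x\})>0$.

Finally, suppose $A,gA\subseteq\Omega$, and fix a confined $x$. For every $F\in I_{g,x}$, the symmetry $g$ maps $A\cap F$ injectively into $gA\cap F$. Hence $P(A)\le P(gA)$. Applying this to $gA$ and $g^{-1}$ gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose (i) holds. Then the $P$ of Lemma~\ref{lem:positive} is positive on all singletons and hence regular, which is (iii). Restricting $P$ to $\Power E$ and dividing by $P(E)$ gives (viii). Comparing values gives
(iv), (v), (vi) and (ix). And $P$ assigns equal values to equidecomposable sets, while $P(B)<P(A)$ if $B\subsetneq A$, which gives (ii) and (vii).

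Suppose (i) fails, and take $x$ and $E$ as in Lemma~\ref{lem:null}. Part (a) refutes (ii) and (vii). Each of the other six conditions would yield, after restricting to $\Power E$ and comparing values as needed,
a strongly $G$-invariant qualitative probability on $\Power E$ with $\varnothing<\{x\}$. Part (b) refutes them all.
\end{proof}

\section{Null outcomes and the Axiom of Choice}\label{sec:cons}
The lemmas say more than the theorem does. When regularity cannot be had, they tell us exactly which outcomes have to be given up.

\begin{cor}\label{cor:point}
For each $x\in\Omega$, these conditions are equivalent:
\begin{itemize}
\item[(a)] $x$ is confined
\item[(b)] Some $G$-invariant hyperreal probability on $\Power\Omega$ is positive on $\{x\}$
\item[(c)] Some strongly $G$-invariant partial qualitative probability on $\Power\Omega$ has $\varnothing<\{x\}$.
\end{itemize}
If there are such points, a single hyperreal probability serves for all of them.
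\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
Lemma~\ref{lem:positive} gives (a)$\rightarrow$(b) and the last claim, comparing values gives (b)$\rightarrow$(c), and Lemma~\ref{lem:null} gives (c)$\rightarrow$(a).
\end{proof}

In \cite{Pruss21}, the route from (i) to (ii) and (v) passes through an ultrafilter, and the return from (ii) to (i) is noted to hold given Countable Choice. Neither assumption is needed.

\begin{cor}\label{cor:ZF}
Without any form of the Axiom of Choice, conditions \textup{(i)}, \textup{(ii)}, \textup{(v)}, \textup{(vii)} and \textup{(ix)} of Theorem~\ref{th:main} are equivalent, and each of the other four conditions implies them.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:ZF}]
The recursion in Lemma~\ref{lem:null} always takes the least available index, so our proof that each condition implies (i) uses no Choice.

Assume (i). Say that a statement about $F\in I$ holds \textit{eventually} if it holds throughout some finite intersection of the sets $I_{g,x}$. Finitely many statements that hold eventually also hold together eventually,
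and hence hold together for at least one $F$. Let $A\lessapprox B$ mean that $|A\cap F|\le|B\cap F|$ eventually. Conditions (Q1)--(Q3) are inherited from counting. The last paragraph of the proof of Lemma~\ref{lem:positive} shows that
$|A\cap F|=|gA\cap F|$ eventually whenever $A,gA\subseteq\Omega$. So $\lessapprox$ is strongly $G$-invariant and, summing over pieces, $A\approx B$ whenever $A$ and $B$ are $G$-equidecomposable.

On the other hand, if $B\subsetneq A$ and $x\in A-B$, then $|B\cap F|<|A\cap F|$ throughout $I_{e,x}$, so $B<A$. This gives (ii) and (vii). The case $B=\varnothing$ gives (v), and restriction gives (ix).
\end{proof}

\section{Remarks}\label{sec:remarks}
\subsection{Comparison with the original proof}
Three steps of the proof in \cite{Pruss21} have been eliminated.

First, to get from (v) to (ii), that proof shows that any two equidecomposable sets are qualitatively equally likely. The old pieces may overlap the new ones, and an addition lemma
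from \cite{KLST71} is invoked. When only alternate points of a path are moved, there is no overlap, and the axiom (Q3) applies as it stands.

Second, to get from (vi) to (v), it well-orders a family of invariant qualitative probabilities and combines them lexicographically into a regular one, whose axioms must then be checked. Lemma~\ref{lem:null} names in advance
an outcome that is null for all of them, so there is nothing to combine.

Third, to bring in (vii)--(ix), it applies the earlier equivalences anew to each countable subset, and cuts an equidecomposition down to an orbit of a countable subgroup. Here both parts of Lemma~\ref{lem:null} take place inside one countable set from the start.

The two constructions that remain are also lighter. The ultrafilter lives on the finite subsets of $\Omega$ rather than on a directed set of pairs, and invariance comes from a single injection, so sets of symmetries never have to be closed under inverses.
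The infinite path is built directly, with no appeal to Choice. Nor should one expect to lose either construction altogether. Condition (iii) calls for a hyperreal field. And every failure of (ii) contains an infinite path: if the bijection $f:A\to B\subsetneq A$
comes from an equidecomposition and $x\in A-B$, then $x,f(x),f^2(x),\dots$ is one.

\subsection{Closing remarks}
A defender of regularity might hope to escape by demanding $A\approx gA$ only when $A$ and $gA$ are mutually exclusive, since no single instance of that demand equates a whole with its part. Parker's examples~\cite{Parker12} show that this
does not always help. The present proof shows that it never does. Lemma~\ref{lem:null} applies invariance only to the disjoint countable events $A_j$ and $h_jA_j$, while Lemma~\ref{lem:positive} delivers invariance in full. Thus, whenever regularity
on $\Power\Omega$ is compatible with the weakened demand, it is already compatible with the original one.

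\end{document}
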